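\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Short Proofs for Tempering and Swapping on Mean-field Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhatnagar and Randall proved that the swapping algorithm with entropy dampening distributions mixes in polynomial time for the mean-field Ising model in any external field. We give a one-page proof, based on a single random path along which the state always has density at most $n+1$ with respect to equilibrium. The proof does not decompose the state space and uses no information about the modes. It applies to every positive exchangeable distribution with a fixed number of spins.

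We also give short proofs of their two negative results for the 3-state Potts model: tempering and swapping are slow at the critical point for every temperature schedule, and tempering can be exponentially slower than the Metropolis chain. In our example for the latter, the Metropolis chain is polynomially mixing.
\end{abstract}

\maketitle

\section{Introduction}

A local Markov chain can need exponential time to travel between the modes of a distribution. \emph{Simulated tempering} \cite{MP} and \emph{swapping}, also called parallel tempering \cite{Gey}, try to avoid this by linking the target to an easy distribution through a sequence of intermediate ones. Mean-field spin systems are the standard examples on which to test whether they succeed.

Madras and Zheng \cite{MZ} showed that both algorithms are fast for the mean-field Ising model without a field. Bhatnagar and Randall \cite{BR04,BR15} then showed that the choice of intermediate distributions matters. Varying the temperature alone fails for the 3-state Potts model, and can even do harm. On the other hand, their \emph{entropy dampening} distributions make swapping fast for the Ising model in any field. The proof of this positive result splits each level into two modes, applies a decomposition theorem twice, and uses several comparisons of chains together with the analysis within a mode from \cite{MZ}.

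Woodard, Schmidler and Huber \cite{WSH1} turned the decomposition approach into a general bound, which Lee and Shen \cite{LS} refined. These bounds take as input a partition, the spectral gap on each part at each level, and the overlap of adjacent levels. Recently Rudzis \cite{Rud} bounded the gap in terms of the partition function, by a recursion on the number of levels. He obtained a polynomial relaxation time for the mean-field Potts model with an entropy-tilted family of distributions. His product bound loses a constant factor per level, so it is applied with logarithmically many geometrically spaced temperatures, and it requires moment estimates for the energy.

Our main purpose is to prove the positive theorem of \cite{BR15} with none of these inputs. By the Efron--Stein inequality, it is enough to resample one level at a time. We build a fresh sample at level $0$, carry it up to its place by swaps, and carry the old sample down. This route is a shortened form of the one used in \cite[Section 6]{WSH1} for a projection chain, and the fact that displaced samples only move to hotter levels is also used in \cite{LS}. The new step is to run the route in the full state space and to bound the law of the whole state at once. The unnormalized weights decrease with the level, and all the normalizing constants but two cancel. What remains is at most the number of possible spin counts. Since nothing about the Hamiltonian is used, the proof also covers the swapping chain of \cite{BR15} for the Potts model, a case left open there.

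For completeness we reprove the other two main theorems of \cite{BR15}. We keep the cut used there; see \cite{WSH2} for a general theory of such obstructions for both chains. One inequality for the free energy controls this cut on both sides of the critical temperature. This replaces the comparison of successive temperatures and the auxiliary flattened measure in \cite[Section 8]{BR15}.

Sections \ref{sec:spin} and \ref{sec:chains} fix notation and define the chains, and Section \ref{sec:results} states the theorems. Polynomial mixing with entropy dampening is proved in Section \ref{sec:fast}. Sections \ref{sec:torpid} and \ref{sec:slower} contain the two negative results.

\section{Spin Systems and Markov Chains}\label{sec:spin}

\subsection{Mean-field Models}
Let $q\ge2$ and $\Omega=\{1,\dots,q\}^n$. The \emph{type} of a configuration $x\in\Omega$ is $\sigma=(\sigma_1,\dots,\sigma_q)$, where $\sigma_c$ counts the vertices with spin $c$. Write $\Omega_\sigma$ for the class of configurations of type $\sigma$, and $[x]$ for the class containing $x$. The number of types is
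\[
N=\binom{n+q-1}{q-1}\le (n+1)^{q-1}.
\]
A distribution on $\Omega$ is \emph{exchangeable} if it is invariant under permutations of the vertices, that is, constant on each class. The mean-field Potts model at inverse temperature $\beta\ge0$ with external field $h\in\mathbb R^q$ is the exchangeable distribution
\[
\pi_\beta(x)\propto e^{\beta H(x)},\qquad H(x)=\sum_{u<v}\delta_{x_u,x_v}+\sum_v h_{x_v}.
\]
The Ising model is the case $q=2$.

\subsection{Markov Chains}
Let $\pi$ be a positive distribution on a finite set and $Q$ a symmetric transition matrix. The \emph{Metropolis chain} $P$ for $\pi$ with proposal $Q$ is the reversible chain determined by
\begin{equation}\label{eq:met}
\pi(z)P(z,z')=Q(z,z')\min\{\pi(z),\pi(z')\},\qquad z\ne z'.
\end{equation}
Its Dirichlet form and spectral gap are
\[
\cE(f)=\frac12\sum_{z,z'}\pi(z)P(z,z')\bigl(f(z)-f(z')\bigr)^2,\qquad
\gamma=\min_{f\text{ nonconstant}}\frac{\cE(f)}{\Var_\pi f}.
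\]
The \emph{mixing time} $\tau(\varepsilon)$ is the first time at which the chain is within $\varepsilon$ of $\pi$ in total variation from every start. The chain \emph{mixes polynomially} if $\tau(\varepsilon)$ is at most a polynomial in $n$ and $\ln(1/\varepsilon)$.

All our chains are irreducible and stay in place with probability at least $1/(2q)$, so their eigenvalues are at least $-1+1/q$. The standard spectral bounds therefore take the following form, where $\pi_{\min}=\min_z\pi(z)$.

\begin{theorem}[{\cite[Theorems 12.3 and 12.4]{LPW}}]\label{thm:gap}
For such a chain and $0<\varepsilon<1$,
\[
\tau(\varepsilon)\le\Bigl\lceil\max\{\gamma^{-1},q\}\,\ln\frac1{\varepsilon\pi_{\min}}\Bigr\rceil .
\]
If $\varepsilon<1/2$, then also $\tau(\varepsilon)\ge(\gamma^{-1}-1)\ln\frac1{2\varepsilon}$.
\end{theorem}

\section{Simulated Tempering and Swapping}\label{sec:chains}

We use the versions of the chains in \cite{BR15}. A \emph{single-site proposal} assigns a uniformly random spin to a uniformly random vertex. Fix $M\ge1$ and positive distributions $\rho_0,\dots,\rho_M$ on $\Omega$. We call the indices \emph{levels}; level $M$ is the target.

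\subsection{Simulated tempering}
This is a Metropolis chain on $\Omega\times\{0,\dots,M\}$ for the distribution $\rho_i(x)/(M+1)$. From $(x,i)$ it makes a single-site proposal on $x$ with probability $1/2$, and it proposes each of $(x,i\pm1)$ with probability $1/4$. Proposals outside the state space are rejected.

\subsection{Swapping}
This is a Metropolis chain on $\Omega^{M+1}$ for the product distribution $\Pi=\rho_0\otimes\dots\otimes\rho_M$. With probability $1/2$ it makes a single-site proposal at a uniformly random level. Otherwise it picks $i\in\{0,\dots,M-1\}$ uniformly and proposes to exchange the configurations at levels $i$ and $i+1$.

\section{Results for Mean-Field Models}\label{sec:results}

The three theorems below imply Theorems 1, 2 and 3 of \cite{BR15}, respectively. The first concerns \emph{Flat-swap}, the swapping chain whose levels are the entropy dampening distributions recalled in Section \ref{sec:damp}.

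\begin{maintheorem}\label{thm:fast}
For every positive exchangeable target $\pi$ on $\Omega$ and every $M\ge1$, the Flat-swap chain satisfies
\[
\gamma^{-1}\le 8qnN(M+1)^2(n+M)^2 .
\]
If $M=n^{O(1)}$, it mixes polynomially for the mean-field Ising model at every $\beta>0$ and in every external field. The same holds for the mean-field Potts model with any fixed $q$.
\end{maintheorem}

For the remaining results let $q=3$ and $h=0$, and put
\[
\beta_c=\frac{4\ln2}{n},\qquad \Delta=\frac1{12}\ln\frac{3^{12}}{2^{19}}>0 .
\]
As in \cite{BR15}, the lower bounds are derived for $\varepsilon$ below $1/2$. Precisely, we fix any $\varepsilon_0<1/2$, and take $0<\varepsilon\le\varepsilon_0$ and $n$ sufficiently large.

\begin{maintheorem}\label{thm:slow}
Let $0<c<\Delta$ and $M=n^{O(1)}$. For any $0\le\beta_0\le\dots\le\beta_M=\beta_c$, both tempering and swapping with the levels $\pi_{\beta_i}$ have $\tau(\varepsilon)\ge e^{cn}\ln(1/\varepsilon)$.
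\end{maintheorem}

Let $\Omega_{RGB}$ be the set of configurations whose type is \emph{sorted}, meaning $\sigma_1\ge\sigma_2\ge\sigma_3$. A chain on $\Omega_{RGB}$ uses the Gibbs distributions conditioned on this set and rejects proposals that leave it.

\begin{maintheorem}\label{thm:slower}
The single-site Metropolis chain on $\Omega_{RGB}$ at $\beta=3/n$ has $\tau(\varepsilon)\le n^{O(1)}\ln(1/\varepsilon)$. In contrast, let $0<c<\Delta$, $M=n^{O(1)}$ and $0=\beta_0\le\dots\le\beta_M=3/n$. Then tempering on $\Omega_{RGB}$ with the levels $\pi_{\beta_i}$ has $\tau(\varepsilon)\ge e^{cn}\ln(1/\varepsilon)$.
\end{maintheorem}

Theorem 3 of \cite{BR15} asserts such a separation for some $\beta$, with an upper bound of $e^{c'n}\ln(1/\varepsilon)$ for some $0<c'<c$. Here every $c'>0$ will do. We do not treat the variant for general $\beta>\beta_c$ formulated in Section 8 of that paper.

\section{Swapping with Entropy Dampening}\label{sec:fast}

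\subsection{Preliminaries}
We need two standard facts, and we include their proofs. The first is the method of flows \cite{Sin,DSC}, written for a random path. For a Metropolis chain only the one-time marginals of the path matter.

\begin{lemma}\label{lem:path}
Let $P$ be the Metropolis chain for $\pi$ with proposal $Q$, and let $K,\kappa>0$. Suppose that the random states $W_0,\dots,W_L$ satisfy
\begin{enumerate}[\rm(a)]
\item $W_t=W_{t-1}$ or $Q(W_{t-1},W_t)\ge\kappa$, for each $t\ge1$;
\item $\Pr(W_t=z)\le K\pi(z)$, for all $t$ and $z$.
\end{enumerate}
Then $\E\bigl(f(W_L)-f(W_0)\bigr)^2\le 2KL^2\kappa^{-1}\cE(f)$ for every $f$.
\end{lemma}

\begin{proof}
For $z\ne z'$, the probability that $(W_{t-1},W_t)=(z,z')$ is at most $K\min\{\pi(z),\pi(z')\}$, and it vanishes unless $Q(z,z')\ge\kappa$. By \eqref{eq:met} it is at most $K\kappa^{-1}\pi(z)P(z,z')$. Thus each of the $L$ increments of $f(W_t)$ has mean square at most $2K\kappa^{-1}\cE(f)$. Now apply Cauchy--Schwarz.
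\end{proof}

\begin{lemma}[Efron--Stein inequality \cite{ES}]\label{lem:es}
Let $X=(X_0,\dots,X_M)$ have independent coordinates, and let $X^{(i)}$ be $X$ with $X_i$ replaced by an independent copy. Then
\[
\Var f(X)\le\frac12\sum_{i=0}^M\E\bigl(f(X)-f(X^{(i)})\bigr)^2 .
\]
\end{lemma}

\begin{proof}
Let $E_i$ be the operator that averages over coordinate $i$. The $E_i$ are commuting orthogonal projections, so the terms of $f-\E f=\sum_iE_0\cdots E_{i-1}(f-E_if)$ are orthogonal. The $i$th term has squared norm at most $\|f-E_if\|_2^2=\frac12\E(f(X)-f(X^{(i)}))^2$.
\end{proof}

\subsection{Entropy Dampening Distributions}\label{sec:damp}
For a positive exchangeable target $\pi$ and $0\le i\le M$, define
\[
w_i(x)=\frac{\pi([x])^{i/M}}{|[x]|},\qquad
Z_i=\sum_xw_i(x)=\sum_\sigma\pi(\Omega_\sigma)^{i/M},\qquad
\rho_i=\frac{w_i}{Z_i}.
\]
When $\pi=\pi_\beta$ and $x$ has type $\sigma$, we have $\rho_i(x)\propto\pi_{i\beta/M}(x)\binom{n}{\sigma_1,\dots,\sigma_q}^{(i-M)/M}$, which is the definition in \cite{BR15}.

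We use just two properties of these distributions. First, since $\pi([x])\le1$,
\begin{equation}\label{eq:mono}
w_0\ge w_1\ge\dots\ge w_M=\pi,\qquad N=Z_0\ge Z_1\ge\dots\ge Z_M=1 .
\end{equation}
Second, every exchangeable distribution $\nu$ satisfies
\begin{equation}\label{eq:dom}
\nu(x)=\frac{\nu([x])}{|[x]|}\le\frac1{|[x]|}=N\rho_0(x).
\end{equation}

To \emph{rewrite} a configuration $U$ as $V$ will mean to visit the $n$ vertices in an independent, uniformly random order, setting the spin at each vertex $v$ to $V_v$. If $U$ and $V$ are independent and exchangeable, then so is the law of each intermediate configuration invariant under permuting the vertices. Hence \eqref{eq:dom} applies at every step of a rewriting.

\subsection{Polynomial Mixing of Flat-Swap}

\begin{proof}[Proof of Theorem \ref{thm:fast}]
Fix a level $i$, and take independent $X=(X_0,\dots,X_M)\sim\Pi$ and $Y\sim\rho_i$. We join $X$ to $X^{(i)}$, the state with $Y$ in place of $X_i$, in four stages. The levels above $i$ never change and are not displayed.
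\[
\begin{array}{lll}
 &\text{Start at} & (X_0,X_1,\dots,X_{i-1},X_i).\\[2pt]
1.&\text{Rewrite $X_0$ as $Y$, reaching} & (Y,X_1,\dots,X_{i-1},X_i).\\[2pt]
2.&\text{Carry $Y$ up by $i$ swaps, reaching} & (X_1,\dots,X_{i-1},X_i,Y).\\[2pt]
3.&\text{Carry $X_i$ down by $i-1$ swaps, reaching} & (X_i,X_1,\dots,X_{i-1},Y).\\[2pt]
4.&\text{Rewrite $X_i$ as $X_0$, reaching} & (X_0,X_1,\dots,X_{i-1},Y).
\end{array}
\]
If $i=0$ we stop after stage 1. The path $(W_t)$ has at most $2(n+M)$ steps. Each step that changes the state is proposed with probability at least $\kappa=1/(2qn(M+1))$. We claim that
\begin{equation}\label{eq:key}
\Pr(W_t=z)\le N\,\Pi(z)\qquad\text{for all $t$ and all $z=(z_0,\dots,z_M)$}.
\end{equation}

In stages 1 and 4, the configurations at levels $1,\dots,M$ have joint law $\rho_1\otimes\dots\otimes\rho_M$. The configuration at level $0$ is independent of them and exchangeable. So \eqref{eq:key} follows from \eqref{eq:dom}.

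In stages 2 and 3, the state $W_t$ is a deterministic arrangement of the independent configurations $Y,X_1,\dots,X_M$, whose laws are $\rho_i,\rho_1,\dots,\rho_M$. In this arrangement $Y$ is at level at most $i$, and each $X_j$ is at level at most $j$. So the configuration at level $\ell$ has law $w_j/Z_j$ for some $j\ge\ell$, and $w_j\le w_\ell$ by \eqref{eq:mono}. Therefore
\[
\Pr(W_t=z)\le\frac{w_0(z_0)\,w_1(z_1)\cdots w_M(z_M)}{Z_i\cdot Z_1\cdots Z_M}
=\frac{Z_0}{Z_i}\,\Pi(z)\le N\,\Pi(z).
\]
This proves \eqref{eq:key}.

Lemmas \ref{lem:es} and \ref{lem:path} now give
\[
\Var_\Pi f\le\frac{M+1}2\cdot2N\cdot4(n+M)^2\cdot2qn(M+1)\,\cE(f),
\]
which is the stated bound on $\gamma^{-1}$.

Finally, $\rho_i\ge\pi/N$ by \eqref{eq:mono}, so $\ln(1/\Pi_{\min})\le(M+1)\ln(N/\pi_{\min})$. For the Ising and Potts models, $\ln(1/\pi_{\min})\le n\ln q+\beta(n^2+2n\max_c|h_c|)$. Polynomial mixing follows from Theorem \ref{thm:gap}.
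\end{proof}

\subsection{Polynomial Mixing of Flat-Tempering}
The tempering chain with the same levels, treated for $q=3$ in \cite[Section 7.2]{BR15}, needs only a simpler path.

\begin{proposition}
For every positive exchangeable target, tempering with the entropy dampening distributions has $\gamma^{-1}\le2qnN(M+1)(n+2M)^2$.
\end{proposition}

\begin{proof}
Let $(X,I)$ and $(Y,J)$ be independent stationary states. Follow $(X,\max\{I-t,0\})$ for $0\le t\le M$, rewrite $X$ as $Y$, and go up to $(Y,J)$ by the time reversal of the same rule. For $j\ge\ell$ we have $\rho_j\le w_j\le w_\ell\le N\rho_\ell$ by \eqref{eq:mono}. Together with \eqref{eq:dom}, this shows that at any given time the path is at $(z,\ell)$ with probability at most $N\rho_\ell(z)$. Apply Lemma \ref{lem:path} with $K=N(M+1)$, $L=n+2M$ and $\kappa=1/(2qn)$, and use $\Var f=\frac12\E(f(X,I)-f(Y,J))^2$.
\end{proof}

\section{Torpid Mixing of Tempering and Swapping}\label{sec:torpid}

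From now on $q=3$, $h=0$ and $\beta=\mu/n$ with $0\le\mu\le3$. Put $\mu_c=4\ln2<3$. The state space may be either $\Omega$ or $\Omega_{RGB}$, and $\pi_\beta$ denotes the Gibbs distribution on it. We write $a\lesssim b$ if $a\le n^Cb$ for an absolute constant $C$ and all large $n$.

For a probability vector $p=(p_1,p_2,p_3)$, let $|p|^2=\sum_cp_c^2$ and
\[
F_\mu(p)=\frac\mu2|p|^2-\sum_cp_c\ln p_c .
\]
Call a type $\sigma$ \emph{near} $p$ if $|\sigma_c-np_c|\le2$ for each $c$. For any type $\sigma$ in the state space that is near $p$,
\begin{equation}\label{eq:stir}
\pi_\beta(\Omega_\sigma)=\exp\bigl(n(F_\mu(p)-\max F_\mu)+O(\ln n)\bigr),
\end{equation}
uniformly in $\mu$, $\sigma$ and $p$. Indeed, $H=\frac12(\sum_c\sigma_c^2-n)$, so by Stirling's formula the class has weight proportional to $\exp(nF_\mu(\sigma/n)+O(\ln n))$. Moving the argument by $O(1/n)$ changes $nF_\mu$ by $O(\ln n)$, and there are only polynomially many types. Conditioning on $\Omega_{RGB}$ changes probabilities by a factor of at most $6$.

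We will follow the line
\[
r(t)=\Bigl(t,\frac{1-t}2,\frac{1-t}2\Bigr),\qquad \phi_\mu(t)=F_\mu(r(t)),\qquad \frac13\le t\le1 .
\]
For an integer $k\in[n/3,n]$, the type $\lambda_k=(k,\lceil\frac{n-k}2\rceil,\lfloor\frac{n-k}2\rfloor)$ is sorted, and it is near $r(t)$ whenever $|k-nt|\le1$. The following facts about the free energy are classical (see \cite{EW,CDLLPS}). We prove them in Section \ref{sec:tech}.

\begin{lemma}\label{lem:F}
\begin{enumerate}[\rm(i)]
\item If $p_1\ge p_2\ge p_3$, then $F_\mu$ is non-decreasing along the segment from $p$ to $r(p_1)$.
\item $\max\phi_{\mu_c}=\phi_{\mu_c}(1/3)=\phi_{\mu_c}(2/3)=\phi_{\mu_c}(1/2)+\Delta$.
\item For some $t^*\in(2/3,1)$, the function $\phi_3$ increases on $[1/3,t^*]$ and decreases on $[t^*,1]$.
\end{enumerate}
\end{lemma}

Let $A$ be the set of configurations with $\max_c\sigma_c\le n/2$, and $B$ the set with $\max_c\sigma_c=\lfloor n/2\rfloor$. A single-site move can leave $A$ only from $B$.

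\begin{lemma}\label{lem:cut}
We have $\pi_\beta(B)\lesssim e^{-\Delta n}$ for all $\beta\le3/n$. Moreover, $\pi_\beta(A)\gtrsim1$ if $\beta\le\beta_c$, and $\pi_\beta(A^c)\gtrsim1$ if $\beta_c\le\beta\le3/n$.
\end{lemma}

\begin{proof}
We compare a probability vector $p$ with a reference point $m$, in one of two cases.
\begin{itemize}
\item If $\mu\le\mu_c$, let $m=r(1/3)$ and let $p$ be arbitrary. Then $|p|^2\ge1/3=|m|^2$.
\item If $\mu\ge\mu_c$, let $m=r(2/3)$ and assume $\max_cp_c\le1/2$. Then $|p|^2\le1/2=|m|^2$.
\end{itemize}
In both cases $(\mu-\mu_c)(|p|^2-|m|^2)\le0$. By Lemma \ref{lem:F}(i) and (ii), and the symmetry of $F_\mu$,
\begin{equation}\label{eq:cmp}
F_\mu(p)-F_\mu(m)\le F_{\mu_c}(p)-F_{\mu_c}(m)\le\phi_{\mu_c}(\max_cp_c)-\max\phi_{\mu_c}.
\end{equation}
The right side is at most $0$, and it equals $-\Delta$ when $\max_cp_c=1/2$. Every type in $B$ is near a point with $\max_cp_c=1/2$, so \eqref{eq:stir} gives the first claim.

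If $\mu\le\mu_c$, then \eqref{eq:cmp} says that $r(1/3)$ maximizes $F_\mu$. So the class of type $\lambda_{\lceil n/3\rceil}$, which lies in $A$, has probability $\gtrsim1$. If $\mu\ge\mu_c$, then by \eqref{eq:cmp} and \eqref{eq:stir} every class in $A$ has probability at most $n^{O(1)}$ times that of the class of type $\lambda_{\lceil2n/3\rceil}$, which lies in $A^c$. Hence $\pi_\beta(A)\lesssim\pi_\beta(A^c)$, and so $\pi_\beta(A^c)\gtrsim1$.
\end{proof}

\begin{proposition}\label{prop:slow}
Let the levels be $\pi_{\beta_i}$ with $0\le\beta_0\le\dots\le\beta_M\le3/n$. If $\beta_0\le\beta_c\le\beta_M$, then tempering has $\gamma\lesssim(M+1)^2e^{-\Delta n}$. If $\beta_M=\beta_c$, then swapping has $\gamma\lesssim e^{-\Delta n}$.
\end{proposition}

\begin{proof}
Use the test function $f(x,i)=\mathbf 1_A(x)$ for tempering, and $f(x_0,\dots,x_M)=\sum_i\mathbf 1_A(x_i)$ for swapping. Changes of level and swaps preserve $f$, and a single-site move changes it by at most $1$. By reversibility, $\cE(f)$ is the stationary probability that one step decreases $f$. For this to happen the updated configuration must lie in $B$, so for both chains
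\[
\cE(f)\le\max_i\pi_{\beta_i}(B)\lesssim e^{-\Delta n}.
\]
For tempering, $\Var f\ge\pi_{\beta_0}(A)\pi_{\beta_M}(A^c)/(M+1)^2$. For swapping, the levels are independent, so $\Var f\ge\pi_{\beta_c}(A)\pi_{\beta_c}(A^c)$. Lemma \ref{lem:cut} finishes the proof.
\end{proof}

The ratio $\ln(1/(2\varepsilon))/\ln(1/\varepsilon)$ is bounded away from $0$ for $\varepsilon\le\varepsilon_0$. Thus Proposition \ref{prop:slow} and Theorem \ref{thm:gap} prove Theorem \ref{thm:slow}, as well as the lower bound in Theorem \ref{thm:slower}.

\subsection{Proof of the Technical Lemma}\label{sec:tech}

\begin{proof}[Proof of Lemma \ref{lem:F}]
(i) Let $s=1-p_1\le2/3$; we may assume $s>0$. The function $y\mapsto F_\mu(p_1,y,s-y)$ is symmetric about $s/2$. It is also concave, since its second derivative is
\[
2\mu-\frac1y-\frac1{s-y}\le6-\frac4s\le0 .
\]

For the other two parts, note that
\[
\phi_\mu'(t)=\frac\mu2(3t-1)-\ln\frac{2t}{1-t},\qquad
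\phi_\mu''(t)=\frac{3\mu}2-\frac1{t(1-t)} .
\]
In particular $\phi_\mu'(1/3)=0$, and $\phi_\mu'(t)\to-\infty$ as $t\to1$.

(ii) The derivative $\phi_{\mu_c}'$ vanishes at $1/3$, $1/2$ and $2/3$. It has no other zero, because $\phi_{\mu_c}''$ has at most two. So the maximum is attained at one of these three points, and substitution gives
\[
\phi_{\mu_c}(1/3)=\phi_{\mu_c}(2/3)=\ln3+\tfrac23\ln2,\qquad\phi_{\mu_c}(1/2)=\tfrac94\ln2 .
\]
The difference is $\Delta$, which is positive since $3^{12}=531441>524288=2^{19}$.

(iii) The function $\phi_3''$ is positive on $(1/3,2/3)$ and negative on $(2/3,1)$. So $\phi_3'$ first rises from $0$ and then falls to $-\infty$, changing sign exactly once.
\end{proof}

\section{Tempering Can Be Slower Than a Fixed Temperature Chain}\label{sec:slower}

It remains to prove the upper bound in Theorem \ref{thm:slower}. Let $\pi$ be the Gibbs distribution on $\Omega_{RGB}$ at $\beta=3/n$. At this temperature the disordered well has disappeared, so from every type we can climb to the ordered mode. Routing on sorted types in this regime is also used, to analyze annealing, in \cite[Section 7]{HJLWZ}.

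\begin{lemma}\label{lem:climb}
There is $R=n^{O(1)}$ with the following property. Any $x,y\in\Omega_{RGB}$ are joined by a path of at most $6n$ single-site moves in $\Omega_{RGB}$ on which every configuration $z$ satisfies $\pi([x])\pi([y])\le R\,\pi([z])$.
\end{lemma}

\begin{proof}
Let $x$ have type $\sigma$, and put $k^*=\lfloor nt^*\rfloor$. Change spins from $2$ to $3$, one at a time, until the type is $\lambda_{\sigma_1}$. Then pass through consecutive types $\lambda_k$, which differ by one single-site move, until $k=k^*$. This takes at most $2n$ moves and keeps the type sorted. Every type visited is near a point of the polygonal line from $\sigma/n$ to $r(\sigma_1/n)$ to $r(t^*)$. By Lemma \ref{lem:F}(i) and (iii), $F_3$ is non-decreasing along this line, and $r(t^*)$ is its global maximizer. So by \eqref{eq:stir} every class visited has probability $\gtrsim\pi([x])$. Do the same from $y$.

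The two endpoints have the same type $\lambda_{k^*}=(a,b,c)$, so they are joined by at most $n$ exchanges of the spins at two vertices. Each exchange can be made in two single-site moves, passing through one of the types
\[
(a-1,b+1,c),\qquad(a+1,b,c-1),\qquad(a,b+1,c-1).
\]
These are sorted, since $a\ge b+2$ for large $n$. Like $\lambda_{k^*}$, they are near $r(t^*)$, so their classes have probability $\gtrsim1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:slower}]
Fix such a path $\Gamma(x,y)$ for every pair, and pad it by repetitions to length $L=6n$. Take independently $X\sim\pi$, $Y\sim\pi$ and a uniformly random permutation $g$ of the vertices. Let $W_t=g\,\Gamma_t(X,Y)$. Then $W_0=gX$ and $W_L=gY$ are independent samples from $\pi$.

By Lemma \ref{lem:climb}, the event $W_t\in[z]$ forces $([X],[Y])$ to be one of at most $N^2$ pairs of classes, each of probability at most $R\,\pi([z])$. Since $W_t$ is exchangeable, dividing by $|[z]|$ gives
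\[
\Pr(W_t=z)\le N^2R\,\pi(z).
\]
Lemma \ref{lem:path} with $\kappa=1/(3n)$ now yields
\[
\Var_\pi f=\tfrac12\E\bigl(f(W_L)-f(W_0)\bigr)^2\le108\,n^3N^2R\,\cE(f).
\]
Thus $\gamma^{-1}\le n^{O(1)}$. As $\ln(1/\pi_{\min})=O(n)$, Theorem \ref{thm:gap} gives $\tau(\varepsilon)\le n^{O(1)}\ln(1/\varepsilon)$.
\end{proof}

\end{document}
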